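\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skw}

\begin{document}

\title[Ericksen--Leslie equations in a moving thin domain]{Thin-film limit of the Ericksen--Leslie equations in a moving curved thin domain}
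\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Ericksen--Leslie equations with Ginzburg--Landau penalization in a thin shell around a moving closed surface, under slip and tangential anchoring conditions. Both the simplified system and the system with the full Leslie stress are treated. For arbitrary data of bounded energy, weak solutions exist and, as the thickness tends to zero, converge strongly along subsequences to solutions of an Ericksen--Leslie system on the moving surface. For smooth data of any size, the limit system has a global smooth solution, which approximates every weak solution with matching data to first order in the thickness. This order is optimal. On tori we also obtain the unit-length equations, with no relation between the thickness and the penalization parameter. For the simplified system, the limit differs from the model obtained formally by Nitschke, Reuther, and Voigt. We show that the latter can create energy on a sphere at rest, so it is not a limit of dissipative flows in general.
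\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper is concerned with the flow of a nematic liquid crystal in a thin shell around a given moving closed surface. Our goals are to identify the limit equations as the thickness tends to zero, to prove the convergence of weak solutions, and to determine its rate.

The Ericksen--Leslie equations \cite{Eri62,Les68} couple the Navier--Stokes equations with an equation for the director. With Ginzburg--Landau penalization, weak solutions in fixed domains were constructed in \cite{LL95} for a simplified system and in \cite{CRW13} for the full Leslie stress. Several models have been proposed for liquid crystal flows on surfaces. Shkoller \cite{Shk02} studied an intrinsic one, and Napoli and Vergori \cite{NV16} obtained one with extrinsic curvature terms from a variational principle. Nitschke, Reuther, and Voigt \cite{NRV19} derived a model on a moving surface by a formal thin-film limit of the simplified system. See also \cite{BNS26} for the analysis of a surface $Q$-tensor model. Since the proposed models differ, one would like to know which equations describe a thin three-dimensional layer. For the static Landau--de Gennes energy, this question was studied in \cite{GMS17}.

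Miura \cite{Miu24} pointed out that the limit in \cite{NRV19} lacks a justification. As a step towards one, he treated the director equation alone, for a surface at rest and the Neumann condition. For the fluid equations alone, he justified the limit around a surface at rest for strong solutions \cite{Miu20} and around the sphere for weak solutions \cite{Miu25}. Around moving surfaces, he obtained rigorous limits of scalar equations \cite{Miu17,Miu26} and a formal limit of the Navier--Stokes equations \cite{Miu18}. We know of no earlier thin-film convergence theorem for the coupled Ericksen--Leslie equations around a curved surface, even one at rest. Here we solve this problem for moving surfaces, in the simplified case and with the full Leslie stress. It turns out that the formal model has to be corrected.

\subsection{Problem settings and main results}
Fix any $T>0$. Let $\G(t)$, $t\in[0,T]$, be a smooth family of closed connected surfaces in $\mathbb R^3$ with unit outward normal $\nu$ and normal velocity $V$. Let $P=I-\nu\otimes\nu$ and $W=-\nG\nu$. We write $r$ for the signed distance from $\G(t)$, and $\bar\zeta$ for the constant extension in the normal direction of a function $\zeta$ on $\G(t)$. For $\eps\in(0,\eps_0)$ with a small $\eps_0$, let
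\[
\Omega_\eps(t)=\{x\in\mathbb R^3\mid |r(x,t)|<\eps\}.
\]
We assume that the area of $\G(t)$ is constant. By the Gauss--Bonnet theorem, this is equivalent to the conservation of the volume of $\Omega_\eps(t)$, which is necessary for an incompressible flow.

Let $F(d)=\frac\lambda4(|d|^2-1)^2$ and $f(d)=\lambda(|d|^2-1)d$ with $\lambda>0$. We use the convention $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken row by row. The problem for the velocity $u$, the pressure $\pi$, and the director $d$ is
\begin{equation}\label{E:EL}
\left\{
\begin{aligned}
&\partial_tu+(\nabla u)u+\nabla\pi=\dv\sigma-(\nabla d)^Th,\quad \dv u=0&&\text{in }\Omega_\eps(t),\\
&h=\Delta d-f(d)&&\text{in }\Omega_\eps(t),\\
&u\cdot\bar\nu=\bar V,\quad \bar P\sigma\bar\nu=0,\quad d\cdot\bar\nu=0,\quad\bar P(\nabla d)\bar\nu=0&&\text{on }\partial\Omega_\eps(t).
\end{aligned}
\right.
\end{equation}
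Here, with the symmetric and skew parts $D=\sym\nabla u$ and $A=\skw\nabla u$,
\begin{equation}\label{E:Law}
\begin{gathered}
\dot d=\partial_td+(\nabla d)u,\qquad N=\dot d-\theta Ad,\qquad h=\gamma_1N+\theta\gamma_2Dd,\\
\sigma=\alpha_4D+\theta\{\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd\},
\end{gathered}
\end{equation}
where $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, and $\theta\in\{0,1\}$. We assume the dissipativity conditions
\begin{equation}\label{E:Diss}
\alpha_1\ge0,\quad\alpha_4>0,\quad\gamma_1>0,\quad4\gamma_1(\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2.
\end{equation}
The case $\theta=1$ is the system with the full Leslie stress; Parodi's relation is not needed. The case $\theta=0$ is the simplified system of \cite{LL95,NRV19}, which involves only the arbitrary positive constants $\alpha_4$ and $\gamma_1$. The force $(\nabla d)^Th$ equals $\dv[(\nabla d)^T\nabla d]$ up to a gradient.

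The limit problem for a velocity $v$ and a director $p$ on $\G(t)$ is
\begin{equation}\label{E:Lim}
\left\{
\begin{aligned}
&P\dot v+\nG\pi=P\dv_\G\sigma_\G-(\nG p)^Th_\G,\\
&Ph_\G=P\Delta_\G p-f(p),\\
&\dv_\G v=0,\quad v\cdot\nu=V,\quad p\cdot\nu=0.
\end{aligned}
\right.
\end{equation}
The dot is the material derivative along $v$, and $\nG$ and $\Delta_\G$ act on Cartesian components. With $D_\G=\sym(P\nG v)$ and $A_\G=\skw(P\nG v)$, the fields $h_\G$ and $\sigma_\G$ are given by \eqref{E:Law} with $(d,D,N)$ replaced by $(p,D_\G,N_\G)$, where
\[
N_\G=\dot p\quad\text{if }\theta=0,\qquad N_\G=P\dot p-A_\G p\quad\text{if }\theta=1.
\]

All norms on $\Omega_\eps(t)$ are taken with respect to the normalized measure $dx/(2\eps)$, and $\|\cdot\|$ is the $L^2$-norm. We set $M\varphi(y)=\frac1{2\eps}\int_{-\eps}^\eps\varphi(y+r\nu)\,dr$. Initial data $(u_0^\eps,d_0^\eps)\in L^2\times H^1$ are called \emph{admissible} if $\dv u_0^\eps=0$ in $\Omega_\eps(0)$ and $u_0^\eps\cdot\bar\nu=\bar V$, $d_0^\eps\cdot\bar\nu=0$ on $\partial\Omega_\eps(0)$. Weak solutions are defined in Section \ref{S:Weak}. Those of \eqref{E:EL} are of Leray--Hopf type and are not known to be unique.

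Our first result requires no smallness or preparation of the data.

\begin{theorem}\label{T:Conv}
For all admissible data, \eqref{E:EL} has a weak solution on $[0,T]$. Suppose that
\begin{itemize}
\item[(a)] $(u_0^\eps,d_0^\eps)$ are admissible and $\|u_0^\eps\|+\|d_0^\eps\|_{H^1}$ is bounded in $\eps$,
\item[(b)] $(Mu_0^\eps,Md_0^\eps)\to(v_0,p_0)$ weakly in $L^2(\G(0))$ as $\eps\to0$,
\end{itemize}
and let $(u^\eps,d^\eps)$ be any weak solutions with these data. Then every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{E:Conv}
\sup_{[0,T]}\|d^\eps-\bar p\|_{L^4}+\int_0^T\bigl(\|u^\eps-\bar v\|^2+\|d^\eps-\bar p\|_{H^1}^2\bigr)\,dt\to0,
\end{equation}
where $(v,p)$ is a weak solution to \eqref{E:Lim} with data $(v_0,p_0)$. If $\theta=0$, this solution is unique and the whole family converges.
\end{theorem}

Next we give a difference estimate. For a vector field $v$ on $\G(t)$, let
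\[
m(v)=(\nG v)^T\nu=\nG(v\cdot\nu)+Wv,\qquad \cG v=\nG v-m(v)\otimes\nu.
\]
We measure the difference of solutions by
\[
\mathrm{Err}_\eps=\sup_{[0,T]}\bigl(\|u^\eps-\bar v\|+\|d^\eps-\bar p\|_{H^1}\bigr)+\Bigl(\int_0^T\|\nabla u^\eps-\overline{\cG v}\|^2dt\Bigr)^{1/2}
\]
and that of the data by $\delta_\eps=\|u_0^\eps-\bar v_0\|+\|d_0^\eps-\bar p_0\|_{H^1}$.

\begin{theorem}\label{T:Rate}
Let $(v_0,p_0)$ be smooth and satisfy the third line of \eqref{E:Lim} at $t=0$. Then \eqref{E:Lim} has a unique smooth solution $(v,p)$ on $[0,T]$ with these data. Moreover, there is a constant $c$ such that, for all $\eps\in(0,\eps_0)$, every weak solution to \eqref{E:EL} satisfies
\begin{equation}\label{E:Rate}
\mathrm{Err}_\eps\le c(\eps+\delta_\eps+\delta_\eps^2).
\end{equation}
There are admissible data with $d_0^\eps=\bar p_0$ and $\delta_\eps=O(\eps)$. If $\delta_\eps=O(\eps)$ and $m(v)\not\equiv0$, then $\liminf_{\eps\to0}\eps^{-1}\mathrm{Err}_\eps>0$.
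\end{theorem}

So far $\lambda$ is fixed, as in \cite{Miu24,NRV19}, and $p$ may have zeros. If $p_0$ is a smooth unit vector field, which is possible exactly when $\G(0)$ is a torus, we can also let $\lambda\to\infty$ at any speed. The second line of \eqref{E:Lim} is then replaced by
\begin{equation}\label{E:Unit}
|p|=1,\qquad(h_\G-\Delta_\G p)\cdot(\nu\times p)=0.
\end{equation}
We call the resulting system the \emph{unit-length problem}.

\begin{theorem}\label{T:Unit}
Let $(v_0,p_0)$ be as in Theorem \ref{T:Rate} with $|p_0|=1$. Then the unit-length problem has a unique smooth solution $(v,p)$ on $[0,T]$. There is a constant $c$ such that, for all $\eps\in(0,\eps_0)$ and $\lambda\ge1$, every weak solution to \eqref{E:EL} satisfies
\begin{equation}\label{E:RateU}
\mathrm{Err}_\eps+\sup_{[0,T]}\|F(d^\eps)\|_{L^1}^{1/2}\le c\bigl(\eps+\lambda^{-1/2}+\delta_\eps+\|F(d_0^\eps)\|_{L^1}^{1/2}\bigr).
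\end{equation}
\end{theorem}

Lastly, we compare \eqref{E:Lim} with the formal limit. Since $(\nG p)^T\nu=Wp$ and $\nu\cdot\dot p=p\cdot m(v)$,
\begin{equation}\label{E:Force}
(\nG p)^Th_\G=(\nG p)^TPh_\G+(1-\theta)\gamma_1\bigl(p\cdot m(v)\bigr)Wp.
\end{equation}
Thus the simplified system acquires a friction force, which is $-\gamma_1(p\cdot Wv)Wp$ on a surface at rest. It comes from the rotation that keeps the director tangential, and it is absent when $\theta=1$. The model \cite[(1)--(3)]{NRV19}, with elastic coupling constant one, is instead
\begin{equation}\label{E:NRV}
P\dot v+\nG\pi=P\dv_\G[\alpha_4D_\G-(\nG p)^T\nG p],\qquad\gamma_1P\dot p=P\Delta_\G p-f(p),
\end{equation}
together with the third line of \eqref{E:Lim}. The discrepancy cannot be removed by choosing other dissipative boundary conditions.

\begin{theorem}\label{T:NRV}
Let $\G$ be the unit sphere at rest, $v_0=s\,\mathbf e_3\times y$, and $p_0=\nG y_3+y_3\,\mathbf e_3\times y$. If $s>0$ is large enough, then for every smooth solution to \eqref{E:NRV} with these data,
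\[
\frac d{dt}\int_\G\Bigl(\frac12|v|^2+\frac12|\nG p|^2+F(p)\Bigr)>0\quad\text{at }t=0.
\]
Hence such a solution is not the space-time $L^2$-limit of any family $(u^\eps,d^\eps)$ that starts from $(s\,\mathbf e_3\times x,\bar p_0)$ and whose energy $\frac12\|u^\eps\|^2+\frac12\|\nabla d^\eps\|^2+\|F(d^\eps)\|_{L^1}$ never exceeds its initial value.
\end{theorem}

We do not treat variable thickness, unequal Frank constants, or the limit $\lambda\to\infty$ in the presence of defects. For $\theta=1$ and general data as in Theorem \ref{T:Conv}, we prove convergence only along subsequences. On the flat torus, uniqueness of weak solutions with the full Leslie stress is shown in \cite{DW21}.

\subsection{Idea of proof}
We write both equations in terms of one coercive bilinear form, evaluated on a vector $X$ that collects the dissipated quantities. We then construct an explicit extension $Lv$ of a surface velocity. It is exactly solenoidal, has the exact normal trace, and has no transverse shear at leading order.

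This extension is used in two ways in the proof of Theorem \ref{T:Conv}. First, measuring the kinetic energy relative to an extended field removes the unknown work of the pressure on the moving boundary, and gives bounds uniform in $\eps$. Second, the transverse shear of $u^\eps$, which we only know to be bounded, is orthogonal in the limit to extended test fields. The strong convergence of $\nabla d^\eps$ follows by testing the director equation with $d^\eps$. No uniform $H^2$-estimate or maximum principle is needed.

For Theorems \ref{T:Rate} and \ref{T:Unit}, we regard the limit solution as an approximate solution in the thin domain, as in \cite{Miu24}. The combination of a solenoidal extension with the energy inequality appears in \cite{Miu25} for the sphere. Relative energies were used for dimension reduction in \cite{BFN14} and for weak-strong uniqueness for the Ericksen--Leslie equations in \cite{EL18}. The new difficulty is that the residual of the director equation is of order one, because it contains the reaction to the anchoring. We use a time derivative that annihilates the direction of this reaction, and integrate by parts in time. The same device handles the reaction to the constraint $|p|=1$.

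Global smoothness of the limit rests on a higher order energy inequality in the spirit of \cite{LL95,WXL13}. For $\theta=1$ the energy does not bound $p$ pointwise, but in terms of $X$ the critical commutators contain no undifferentiated factor $p$.

\subsection{Organization of the paper}
Section \ref{S:Pre} contains notation and the extension operator. Weak solutions are introduced in Section \ref{S:Weak}, and their convergence is proved in Section \ref{S:TFL}. Section \ref{S:Lim} deals with the limit problems. We prove Theorems \ref{T:Rate} and \ref{T:Unit} in Section \ref{S:Diff} and Theorem \ref{T:NRV} in Section \ref{S:NRV}. Weak solutions to \eqref{E:EL} are constructed in Section \ref{S:Gal}.

\section{Preliminaries}\label{S:Pre}
The letters $c$ and $c_0$ denote positive constants independent of $\eps$ and $t$, and $O(\eps)$ is meant uniformly. We write $\av\varphi=\frac1{2\eps}\int_{\Omega_\eps(t)}\varphi\,dx$, and $(\cdot,\cdot)$ is the corresponding inner product. We abbreviate $L^q(0,T;Y)$ to $L^qY$, and $C_wY$ is the space of weakly continuous functions on $[0,T]$. Such spaces on moving sets are defined by pulling back with the flows introduced below.

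\subsection{Dissipation form}
For $d,\eta\in\mathbb R^3$ and $G\in\mathbb R^{3\times3}$, let
\[
X(d;G,\eta)=\bigl(\sym G,\ \eta-\theta(\skw G)d,\ \theta(\sym G)d,\ \theta\sqrt{\alpha_1}\,d\cdot Gd\bigr).
\]
This is linear in $(G,\eta)$. For quadruples $X=(X_1,\dots,X_4)$ and $Y$ of this type, we set $h(X)=\gamma_1X_2+\gamma_2X_3$ and
\[
B(X,Y)=\alpha_4X_1:Y_1+h(X)\cdot Y_2+\{(\alpha_2+\alpha_3)X_2+(\alpha_5+\alpha_6)X_3\}\cdot Y_3+X_4Y_4.
\]
By \eqref{E:Diss}, we have $B(X,X)\ge c_0|X|^2$. If $X=X(d;\nabla u,\dot d)$ and $\sigma,h$ are given by \eqref{E:Law}, then $h=h(X)$. Splitting $G$ into its symmetric and skew parts, we get the algebraic identity
\begin{equation}\label{E:B}
\sigma:G+h\cdot\eta=B\bigl(X,X(d;G,\eta)\bigr)\quad\text{for all }G,\eta.
\end{equation}

\subsection{Moving surface}
Let $H=\operatorname{tr}W$ and let $K$ be the Gaussian curvature. Since the area is constant, $\int_{\G(t)}VH=0$, so $\Delta_\G\beta=VH$ has a smooth solution with mean zero. The field $b=V\nu+\nG\beta$ satisfies $\dv_\G b=0$, and its flow maps $\G(0)$ onto $\G(t)$ preserving the area element. Let $\partial^b$ be the material derivative along $b$. If $v\cdot\nu=V$, the one along $v$ is
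\[
\dot\zeta=\partial^b\zeta+(\nG\zeta)(v-b),\qquad\text{and}\qquad\dot\nu=-m(v).
\]
Since $\cG v=P\nG v+\nu\otimes m(v)-m(v)\otimes\nu$, we have $\sym\cG v=D_\G$ and $(\skw\cG v)p=A_\G p+(p\cdot m(v))\nu$ for tangential $p$. Hence the second component of
\[
X_\G=X(p;\cG v,\dot p)
\]
is $N_\G$, and \eqref{E:B} holds with $(\sigma,h,X,d)$ replaced by $(\sigma_\G,h_\G,X_\G,p)$. Note that $\sigma_\G=P\sigma_\G P$.

\begin{lemma}\label{L:Orth}
Let $p,q,w$ be tangential fields, $v\cdot\nu=V$, and $X^\perp=X(p;\xi\otimes\nu,0)$ with $\xi\in\mathbb R^3$. Then
\[
h(X^\perp)\cdot q=0,\qquad B\bigl(X^\perp,X(p;\cG w,(\nG p)w)\bigr)=0,\qquad|X_\G|\le|X_\G+X^\perp|.
\]
\end{lemma}

\begin{proof}
We have $X^\perp=(\sym(\xi\otimes\nu),\frac\theta2(\xi\cdot p)\nu,\frac\theta2(\xi\cdot p)\nu,0)$. Its first component is orthogonal to $\sym\cG w$ and $\sym\cG v$, which settles the case $\theta=0$. If $\theta=1$, the second and third components of $X_\G$ are tangential. So are those of $X(p;\cG w,(\nG p)w)$, because $\nu\cdot(\nG p)w=p\cdot Ww=p\cdot m(w)$.
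\end{proof}

\subsection{Curved thin domain}
The Jacobian of $(y,r)\mapsto y+r\nu$ is $J=1-rH+r^2K$, and $J=1+O(\eps)$ in $\Omega_\eps(t)$. For $\varphi$ on $\Omega_\eps(t)$, let $\varphi^\sharp(y,z)=\varphi(y+\eps z\nu)$ on the cylinder $\G(t)\times(-1,1)$, where $(-1,1)$ carries the measure $dz/2$. The $L^q$-norms of $\varphi$ and $\varphi^\sharp$ agree up to a factor $1+O(\eps)$, and
\begin{equation}\label{E:Sharp}
\begin{gathered}
\nG\varphi^\sharp=(\nabla\varphi)^\sharp(P-\eps zW),\qquad\partial_z\varphi^\sharp=\eps(\nabla\varphi)^\sharp\nu,\\
\partial^b\varphi^\sharp=(\partial_t\varphi)^\sharp+(\nabla\varphi)^\sharp(b+\eps z\,\partial^b\nu).
\end{gathered}
\end{equation}
In particular, $\nabla\bar\zeta=\overline{\nG\zeta}\,(I-r\bar W)^{-1}$.

Let $\cH_\eps(t)$ be the space of $L^2$ vector fields on $\Omega_\eps(t)$ orthogonal to all gradients, that is, the solenoidal fields with zero normal trace. Let $\cV_\eps(t)$ be the space of $H^1$ vector fields with zero normal trace. Smooth fields are dense in both spaces. Let $\cH_0(t)$ be the space of tangential solenoidal $L^2$ vector fields on $\G(t)$. The next inequalities are well known; see \cite{LM11} for finer Korn inequalities.

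\begin{lemma}\label{L:Ineq}
For $\varphi\in H^1(\Omega_\eps(t))$ and $\psi\in\cV_\eps(t)$,
\begin{gather*}
\|\varphi\|_{L^6}\le c\|\varphi\|_{H^1},\qquad\|\varphi-\overline{M\varphi}\|\le c\eps\|(\nabla\varphi)\bar\nu\|,\\
\|\psi\cdot\bar\nu\|\le c\eps\|\nabla\psi\|,\qquad\|\nabla\psi\|\le c(\|\sym\nabla\psi\|+\|\psi\|).
\end{gather*}
\end{lemma}

\begin{proof}
The first three follow from \eqref{E:Sharp}, the Sobolev inequality on the cylinder, and the Poincar\'e inequalities in $z$. For the last one, let $\psi$ be smooth. Then
\[
2|\sym\nabla\psi|^2=|\nabla\psi|^2+(\dv\psi)^2+\dv[(\nabla\psi)\psi-\psi\dv\psi].
\]
Differentiating $\psi\cdot\bar\nu=0$ along the boundary, we see that the field in brackets has the same normal trace as $-(\psi\cdot(\nabla\bar\nu)\psi)\bar\nu$. The divergence of this field is bounded by $c|\psi|(|\psi|+|\nabla\psi|)$. It remains to integrate and use Young's inequality.
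\end{proof}

\subsection{Extension operator}
Let $v$ be a smooth vector field on $\G(t)$ with $\dv_\G v=0$. With $v_\nu=v\cdot\nu$ and $s_v=HPv+\nG v_\nu$, we define
\[
Lv(y+r\nu)=v_\nu\nu+\frac1J\Bigl\{(I-rW)(Pv-rs_v)+(\eps^2-r^2)\Bigl(Kv_\nu-\frac12\dv_\G s_v\Bigr)\nu\Bigr\}.
\]

\begin{lemma}\label{L:Ext}
We have $\dv Lv=0$ in $\Omega_\eps(t)$ and $Lv\cdot\bar\nu=\bar v_\nu$ on $\partial\Omega_\eps(t)$. If $v$ is also smooth in time, all derivatives of $Lv$ are bounded uniformly in $\eps$, and
\[
Lv=\bar v+O(\eps),\qquad\nabla Lv=\overline{\cG v}+O(\eps),\qquad\partial_tLv+(\nabla Lv)\bar b=\overline{\partial^bv}+O(\eps).
\]
\end{lemma}

\begin{proof}
For a tangential field $q(y,r)$ and a scalar $\chi(y,r)$,
\[
J\dv\bigl[J^{-1}\{(I-rW)q+\chi\nu\}\bigr]=\dv_\G q+\partial_r\chi,
\]
as one sees by testing with compactly supported functions and using \eqref{E:Sharp}. Since $\dv_\G(Pv)=Hv_\nu$, this gives
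\[
J\dv Lv=v_\nu(-H+2rK)+Hv_\nu-r\dv_\G s_v-2rKv_\nu+r\dv_\G s_v=0.
\]
The boundary condition is clear. Next, $Lv=L_0+\eps^2L_1$ with smooth fields $L_0,L_1$ independent of $\eps$. On $\G(t)$ we have $L_0=v$ and $\partial_rL_0=HPv-Wv-s_v=-m(v)$. The remaining claims follow by Taylor's formula in $r$.
\end{proof}

From now on, let
\[
a=Lb,\qquad\partial^a=\partial_t+a\cdot\nabla,\qquad S=\partial^a\bar\nu\otimes\bar\nu-\bar\nu\otimes\partial^a\bar\nu,\qquad\cD=\partial^a-S.
\]
The function $\partial^ar=a\cdot\bar\nu-\bar V$ is $O(\eps^2)$ and vanishes on the boundary. Thus the flow of $a$ maps $\Omega_\eps(0)$ onto $\Omega_\eps(t)$ preserving volume, and $\frac d{dt}\av\varphi=\av{\partial^a\varphi}$. In this formula, $a$ may be replaced by any $u$ with $u-a\in\cH_\eps$. Since $S$ is skew and $S\bar\nu=\partial^a\bar\nu$,
\begin{equation}\label{E:D}
\partial^a(\varphi\cdot\psi)=\cD\varphi\cdot\psi+\varphi\cdot\cD\psi,\qquad\cD\bar\nu=0,\qquad\partial^aF(\psi)=f(\psi)\cdot\cD\psi.
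\end{equation}
In particular, $\cD$ preserves the boundary condition $\psi\cdot\bar\nu=0$. We also set
\[
\cC(\varphi,\psi)=\bigl(\nabla\varphi,\nabla(S\psi)-(\nabla\psi)(\nabla a)\bigr),\qquad\text{so that}\qquad|\cC(\varphi,\psi)|\le c\|\varphi\|_{H^1}\|\psi\|_{H^1}.
\]
For smooth fields, $\partial^a\nabla\psi=\nabla\partial^a\psi-(\nabla\psi)(\nabla a)$ implies
\begin{equation}\label{E:Grad}
\frac d{dt}(\nabla\varphi,\nabla\psi)=(\nabla\cD\varphi,\nabla\psi)+(\nabla\varphi,\nabla\cD\psi)+\cC(\varphi,\psi)+\cC(\psi,\varphi).
\end{equation}

\section{Definition and properties of weak solutions}\label{S:Weak}

\subsection{Thin-domain problem}
Let $E=\frac12\|u-a\|^2+\frac12\|\nabla d\|^2+\av{F(d)}$.

\begin{definition}\label{D:Weak}
A pair $(u,d)$ is a weak solution to \eqref{E:EL} if
\[
u-a\in C_w\cH_\eps\cap L^2H^1,\quad d\in C_w\cV_\eps,\quad\partial_td\in L^2L^{3/2},\quad X:=X(d;\nabla u,\dot d)\in L^2L^2,
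\]
it takes the given initial data, and the following hold.
\begin{enumerate}
\item For a.e. $t$ and all $\psi\in\cV_\eps(t)$,
\begin{equation}\label{E:W1}
(h(X),\psi)+(\nabla d,\nabla\psi)+(f(d),\psi)=0.
\end{equation}
\item For all $t$ and all $\varphi$ smooth up to the boundary with values in $\cH_\eps$,
\begin{equation}\label{E:W2}
\bigl[(u,\varphi)\bigr]_0^t=\int_0^t\Bigl\{(u,\partial_t\varphi+(\nabla\varphi)u)-\av{B(X,X(d;\nabla\varphi,(\nabla d)\varphi))}\Bigr\}.
\end{equation}
\item For all $t$,
\begin{equation}\label{E:W3}
[E]_0^t+\int_0^t\av{B(X,X-X(d;\nabla a,Sd))}\le\int_0^t\bigl\{\cC(d,d)-(\partial_ta+(\nabla a)u,u-a)\bigr\}.
\end{equation}
\end{enumerate}
\end{definition}

A smooth solution satisfies \eqref{E:W1} and \eqref{E:W2} by \eqref{E:B} and the boundary conditions. It satisfies \eqref{E:W3} with equality. To see this, take $\varphi=u-a$ and $\psi=\cD d$, and use \eqref{E:D}, \eqref{E:Grad}, and
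\begin{equation}\label{E:Test}
X\bigl(d;\nabla(u-a),(\nabla d)(u-a)+\cD d\bigr)=X-X(d;\nabla a,Sd).
\end{equation}
For a surface at rest, $a=0$ and $S=0$, so \eqref{E:W3} is the usual energy inequality.

\begin{lemma}\label{L:Bound}
For a weak solution, the norms of $u$ in $L^\infty L^2\cap L^2H^1$, of $d$ in $L^\infty H^1$, of $X$ in $L^2L^2$, and of $\partial_td$ in $L^2L^{3/2}$ are bounded in terms of $\|u(0)\|+\|d(0)\|_{H^1}$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Since $|X(d;\nabla a,Sd)|\le c(1+|d|^2)$ and $|d|^4\le c(1+F(d))$, \eqref{E:W3} gives
\[
E(t)+c_0\int_0^t\|X\|^2\le E(0)+c\int_0^t(1+E).
\]
Gronwall's inequality and Lemma \ref{L:Ineq}, with $\psi=u-a$, give the first three bounds. The last follows from $\partial_td=X_2+\theta Ad-(\nabla d)u$ and the embedding $H^1\subset L^6$.
\end{proof}

\subsection{Limit problem}

\begin{definition}
A pair $(v,p)$ is a weak solution to \eqref{E:Lim} if
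\[
v-b\in C_w\cH_0\cap L^2H^1,\quad p\in C_wH^1,\quad p\cdot\nu=0,\quad\partial^bp\in L^2L^{3/2},\quad X_\G\in L^2L^2,
\]
it takes the given initial data, and
\begin{gather}
\int_{\G(t)}\{h(X_\G)\cdot q+\nG p:\nG q+f(p)\cdot q\}=0,\label{E:L1}\\
\Bigl[\int_\G v\cdot w\Bigr]_0^t=\int_0^t\!\!\int_\G\bigl\{v\cdot\dot w-B\bigl(X_\G,X(p;\cG w,(\nG p)w)\bigr)\bigr\}.\label{E:L2}
\end{gather}
Here \eqref{E:L1} holds for a.e. $t$ and all tangential $q\in H^1$, and \eqref{E:L2} for all $t$ and all smooth $w$ with values in $\cH_0$.
\end{definition}

\section{Thin-film limit problem}\label{S:TFL}
We use two compactness criteria on a compact manifold of dimension at most three, possibly with boundary.

\begin{lemma}\label{L:Comp}
\textup{(i)} If $z_n$ is bounded in $L^\infty H^1$ and $\partial_tz_n$ is bounded in $L^2L^{3/2}$, then a subsequence converges in $C([0,T];L^4)$.

\textup{(ii)} If $z_n$ is bounded in $L^\infty L^2\cap L^2H^1$ and $z_n(t)\to z(t)$ weakly in $L^2$ for every $t$, then $z_n\to z$ in $L^2L^2$.
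\end{lemma}

\begin{proof}
Part (i) is the Aubin--Lions--Simon lemma \cite[Corollary 4]{Sim87}. In (ii), $z_n\to z$ in $L^2(H^1)'$ by the compactness of $L^2\subset(H^1)'$ and dominated convergence. We then use $\|z\|_{L^2}^2\le\|z\|_{H^1}\|z\|_{(H^1)'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Conv}]
Existence is proved in Section \ref{S:Gal}, and uniqueness of the limit for $\theta=0$ in Lemma \ref{L:Uni}. Here we prove convergence. We drop the superscript $\eps$, identify the moving cylinders with a fixed one by the flow of $b$, and pass to subsequences without mention. The bounds of Lemma \ref{L:Bound} hold by (a).

\textbf{Step 1: the director.} By \eqref{E:Sharp} and Lemma \ref{L:Comp} (i), $d^\sharp\to p$ in $C([0,T];L^4)$, and $\partial^bd^\sharp\to\partial^bp$ weakly in $L^2L^{3/2}$. By Lemma \ref{L:Ineq}, $p$ is independent of $z$ and tangential. Also $p\in C_wH^1$ and $p(0)=p_0$.

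\textbf{Step 2: the velocity.} Take a dense sequence of smooth fields in $\cH_0(0)$ and push it forward by the flow of $b$. We obtain smooth fields $w_k$ that are dense in $\cH_0(t)$ for every $t$. By \eqref{E:W2}, the functions
\[
(u,Lw_k)=\int_{\G(t)}Mu\cdot w_k+O(\eps)
\]
are bounded in $H^1(0,T)$ for each $k$. By a diagonal argument, each of them converges uniformly.

For smooth $\zeta$ on $\G(t)$, the field $u(t)-a(t)$ is orthogonal to
\[
\nabla\bar\zeta=\overline{\nG\zeta}+O(\eps)\qquad\text{and}\qquad\nabla(r\bar\zeta)=\bar\zeta\bar\nu+O(\eps).
\]
Thus every weak limit point of $Mu(t)-b(t)$ lies in $\cH_0(t)$, and so it is determined by its products with the $w_k(t)$. It follows that $Mu(t)\to v(t)$ weakly for every $t$, with $v-b\in C_w\cH_0$ and $v(0)=v_0$. Since $Mu$ is bounded in $L^2H^1$, Lemmas \ref{L:Comp} (ii) and \ref{L:Ineq} give $v\in L^2H^1$ and $u^\sharp\to v$ in $L^2L^2$.

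\textbf{Step 3: the dissipated quantities.} Let $G$ and $Z$ be the weak $L^2L^2$-limits of $(\nabla u)^\sharp$ and $(\nabla d)^\sharp$. By \eqref{E:Sharp}, $GP=\nG v$ and $ZP=\nG p$. In particular, $G=\cG v+\xi\otimes\nu$ with some field $\xi(y,z,t)$. Since $v-b$ is tangential,
\[
\dot d^{\,\sharp}=\partial^bd^\sharp+(\nabla d)^\sharp(u^\sharp-b-\eps z\,\partial^b\nu)\to\partial^bp+Z(v-b)=\dot p\quad\text{weakly in }L^1L^1.
\]
Together with Step 1 and the $L^2L^2$-bound of $X$, this shows that
\[
X^\sharp\to X(p;G,\dot p)=X_\G+X(p;\xi\otimes\nu,0)\quad\text{weakly in }L^2L^2.
\]
By Lemma \ref{L:Orth}, $X_\G\in L^2L^2$.

\textbf{Step 4: the director equation.} For tangential $q\in L^2H^1$, we take $\psi=\bar q$ in \eqref{E:W1}, integrate in time, and let $\eps\to0$. The term with $\xi$ vanishes by Lemma \ref{L:Orth}, and $Z:\nG q=\nG p:\nG q$. This gives \eqref{E:L1}. Next, by \eqref{E:W1} with $\psi=d$ and \eqref{E:L1} with $q=p$,
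\[
\int_0^T\|\nabla d\|^2=-\int_0^T(h(X)+f(d),d)\to-\int_0^T\!\!\int_\G(h(X_\G)+f(p))\cdot p=\int_0^T\!\!\int_\G|\nG p|^2.
\]
Since $Z:\nG p=|\nG p|^2$, we get $(\nabla d)^\sharp\to\nG p$ strongly in $L^2L^2$. Hence \eqref{E:Conv} holds.

\textbf{Step 5: the momentum equation.} For smooth $w$ with values in $\cH_0$, take $\varphi=Lw$ in \eqref{E:W2}. By Lemma \ref{L:Ext} and the previous steps,
\[
(\partial_t\varphi+(\nabla\varphi)u)^\sharp\to\dot w,\qquad X(d;\nabla\varphi,(\nabla d)\varphi)^\sharp\to X(p;\cG w,(\nG p)w)
\]
strongly in $L^2L^2$. We can therefore pass to the limit. The term with $\xi$ again vanishes by Lemma \ref{L:Orth}, and we obtain \eqref{E:L2}.
\end{proof}

\section{Regularity and uniqueness for the limit problems}\label{S:Lim}

\subsection{Reduction to a fixed surface}
We pull tangential fields back to $\G(0)$ by the flow of $b$. This gives a smooth family of metrics $g(t)$ with a common area element, so the divergence of a vector field does not depend on $t$. In this section, $\nabla$, $\Delta$, and the norms refer to $g(t)$. For a tangential field $q$,
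\[
P\partial^bq=\partial_tq+P(\nG b)q,\qquad\nG q=\nabla q+\nu\otimes Wq,\qquad P\Delta_\G q=\Delta q-W^2q.
\]
Let $w=v-b$. We claim that both limit problems take the form
\begin{equation}\label{E:Sys}
\left\{
\begin{aligned}
\partial_tw+\nabla\pi&=\dv\sigma(q;\nabla w,\Delta q)+\cN_1,&\cN_1&=(1,U)*\nabla U+\ell(q)*(1,U),\\
\partial_tq&=\eta(q;\nabla w,\Delta q)+\cN_2,&\cN_2&=U*U+\ell(q)*(1,U),
\end{aligned}
\right.
\end{equation}
with $\dv w=0$ and $U=(w,\nabla q)$. Here $*$ denotes bilinear expressions with coefficients smooth in $(y,t)$, and $\ell$ denotes various smooth functions of $(y,t,q)$. The maps $\sigma(q;G,k)$ and $\eta(q;G,k)$ are smooth in $(y,t,q)$, linear in $(G,k)$, and satisfy
\begin{equation}\label{E:Ell}
\sigma(q;G,k):G+\eta(q;G,k)\cdot k\ge c_0(|\sym G|^2+|k|^2).
\end{equation}

For \eqref{E:Lim}, let $q=p$. Given tangential $G$ and $k$, let $\eta(p;G,k)$ be the tangential vector $\eta$ with $h(X(p;G,\eta))=k$, and let $\sigma(p;G,k)$ be the corresponding stress. Then \eqref{E:Ell} follows from \eqref{E:B}. With $G=\nabla w+P\nG b$ and $k=\Delta p-W^2p-f(p)$, the director equation reads $P\dot p=\eta(p;G,k)$, and then $\sigma_\G=\sigma(p;G,k)$. Linearity and \eqref{E:Force} give \eqref{E:Sys} with
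\begin{equation}\label{E:N}
\cN_1=-(\nabla w)w-(\nabla p)^T\Delta p+\ell(p)*(1,U),\qquad\cN_2=-(\nabla p)w+\ell(p).
\end{equation}
All coefficients are polynomials in $p$.

For the unit-length problem, complete $\tau_1=p_0/|p_0|_{g(t)}$ to a positive orthonormal frame $(\tau_1,\tau_2)$. We write $p=\tau_1\cos q+\tau_2\sin q$ with a scalar $q$ that vanishes at $t=0$, and set $p^\perp=\nu\times p$. Then $\nabla p=p^\perp\otimes(\nabla q+\omega)$ with a given smooth field $\omega$, and
\[
P\dot p=\{\partial_tq+w\cdot\nabla q+\ell(q)*(1,w)\}p^\perp,\qquad p^\perp\cdot\Delta_\G p=\Delta q+\ell(q).
\]
Let $\eta(q;G,k)$ be the scalar $\eta$ with $h(X(p;G,\eta p^\perp))\cdot p^\perp=k$, and let $\sigma(q;G,k)$ be the corresponding stress. Again \eqref{E:B} and \eqref{E:Force} give \eqref{E:Ell} and \eqref{E:Sys}. Now all coefficients are periodic in $q$, hence bounded with their derivatives.

\subsection{Local existence}
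Let $\Lambda(t)$ be the identity plus the nonnegative Hodge Laplacian of $g(t)$. It preserves solenoidal fields. For $Z=(w,q)$, we set
\[
|Z|_j^2=(\Lambda^jw,w)+(\Lambda^{j+1}q,q),
\]
which is equivalent to the squared norm of $H^j\times H^{j+1}$.

\begin{lemma}\label{L:Loc}
For smooth data at a time $t_0\in[0,T)$ with $\dv w(t_0)=0$, the system \eqref{E:Sys} has a smooth solution on $[t_0,\min\{t_0+t_*,T\}]$, where $t_*>0$ depends only on an upper bound for $|Z(t_0)|_1$.
\end{lemma}

\begin{proof}
We first derive a priori estimates. For $j\ge1$, multiply \eqref{E:Sys} by $(\Lambda^jw,\Lambda^{j+1}q)$. The pressure drops out. Integrating by parts and commuting covariant derivatives, we get
\begin{equation}\label{E:Hj}
\frac12\frac d{dt}|Z|_j^2+I_j\le c|Z|_j^2+c|Z|_{j+1}\bigl(\|(\sigma,\eta,\cN_1)\|_{H^{j-1}}+\|\cN_2\|_{H^j}\bigr),
\end{equation}
where $I_j=(\nabla^j\sigma,\nabla^{j+1}w)+(\nabla^j\eta,\nabla^j\Delta q)$.

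Suppose that $|Z|_1\le R$. Then $\|q\|_{L^\infty}+\|U\|_{L^4}\le cR$. We use the Gagliardo--Nirenberg and Moser inequalities (see \cite[Chapter 13]{Tay11})
\begin{gather*}
\|\nabla^i\varphi\otimes\nabla^l\psi\|\le c\bigl(\|\varphi\|_{L^4}\|\psi\|_{W^{j,4}}+\|\psi\|_{L^4}\|\varphi\|_{W^{j,4}}\bigr),\qquad i+l\le j,\\
\|\ell(q)\|_{W^{j+1,4}}\le c_R(1+\|q\|_{W^{j+1,4}}),\qquad\|\varphi\|_{L^4}^2\le c\|\varphi\|\|\varphi\|_{H^1}.
\end{gather*}
In the first one, we take $\psi=U$, and $\varphi=U$ or $\varphi=\nabla[\ell(q)]$. It follows that the last parenthesis in \eqref{E:Hj} is at most
\[
c_R(1+\|U\|_{W^{j,4}})\le c_R\bigl(1+|Z|_j^{1/2}|Z|_{j+1}^{1/2}\bigr).
\]
The same bound holds for the $L^2$-norms of those terms of $\nabla^j\sigma$ and $\nabla^j\eta$ in which a derivative falls on a coefficient. By \eqref{E:Ell} and elliptic estimates for $\sym\nabla$ and $\Delta$, the remaining part of $I_j$ is at least $c_0|Z|_{j+1}^2-c|Z|_j^2$. Young's inequality now yields
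\begin{equation}\label{E:Tame}
\frac d{dt}|Z|_j^2\le c_{j,R}(1+|Z|_j^2)\quad\text{whenever }|Z|_1\le R.
\end{equation}

To construct a solution, apply the Leray projection of $g(t)$ to the first equation and write \eqref{E:Sys} as $\partial_tZ=\mathcal A(t,Z)$. With $\mathcal J_\delta=(1+\delta\Lambda(t))^{-1}$, the equation
\[
\partial_tZ=\mathcal J_\delta\mathcal A(t,\mathcal J_\delta Z)
\]
is an ordinary differential equation with a locally Lipschitz right-hand side in the space $\{Z\in H^j\times H^{j+1}\mid\dv w=0\}$, for each $j\geq1$. The operator $\mathcal J_\delta$ is self-adjoint, commutes with $\Lambda$, and does not increase $|\cdot|_j$. Hence the above estimates of the spatial terms, applied to $\mathcal J_\delta Z$, give \eqref{E:Tame} uniformly in $\delta$. The case $j=1$ determines $t_*$, and all higher norms stay bounded up to that time. The Arzel\`a--Ascoli theorem gives a solution as $\delta\to0$, and the equation shows that it is smooth in time.
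\end{proof}

\subsection{Global existence}

\begin{lemma}\label{L:Glo}
Under the assumptions of Theorem \ref{T:Rate}, respectively Theorem \ref{T:Unit}, the limit problem has a smooth solution on $[0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Loc}, it suffices to bound $|Z|_1$ for a smooth solution on $[0,t_1]\subset[0,T]$, independently of $t_1$.

\textbf{Step 1: the energy.} Let $S_\G=\partial^b\nu\otimes\nu-\nu\otimes\partial^b\nu$. The field $\partial^bp-S_\G p$ is tangential, and it is orthogonal to $p$ if $|p|=1$. We multiply the director equation by it and the momentum equation by $w$. By \eqref{E:B},
\[
\frac d{dt}\int_\G\Bigl(\frac{|w|^2}2+\frac{|\nG p|^2}2+F(p)\Bigr)+\int_\G B\bigl(X_\G,X_\G-X(p;\cG b,S_\G p)\bigr)\le c(1+\|w\|^2+\|p\|_{H^1}^2).
\]
As in Lemma \ref{L:Bound}, $(w,p)$ is bounded in $L^\infty(L^2\times H^1)$ and $X_\G$ in $L^2L^2$. In particular, every polynomial in $p$ is bounded in $L^\infty L^s$ for all $s<\infty$. By Korn's inequality and the director equation, $\nabla w$ and $\Delta q$ are bounded in $L^2L^2$. In the unit-length case, integrating the second equation of \eqref{E:Sys} then bounds the mean of $q$. Thus, in both cases,
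\begin{equation}\label{E:Z0}
\sup_{[0,t_1]}|Z|_0+\int_0^{t_1}|Z|_1^2\,dt\le c.
\end{equation}

\textbf{Step 2: lower order terms.} By \eqref{E:Z0}, we have $\|U\|_{L^4}^2\le c|Z|_1$ and $\|\nabla U\|_{L^4}^2\le c|Z|_1|Z|_2$. Estimating the coefficients in $L^4$, we see that for $j=1$ the last parenthesis in \eqref{E:Hj} is at most
\[
c\bigl\{1+\|U\|_{L^8}^2+(1+\|U\|_{L^4})\|\nabla U\|_{L^4}\bigr\}\le c\bigl\{1+|Z|_1^2+(1+|Z|_1)|Z|_2^{1/2}\bigr\}.
\]
Hence, for every $\kappa>0$,
\begin{equation}\label{E:H1}
\frac12\frac d{dt}|Z|_1^2+I_1\le\kappa|Z|_2^2+c_\kappa(1+|Z|_1^4).
\end{equation}
If $\theta=0$ or the problem is the unit-length one, the coefficients of $\sigma$ and $\eta$ are bounded with their derivatives. Then
\[
I_1\ge c_0|Z|_2^2-c|Z|_1^2-c(1+\|U\|_{L^4})\|\nabla U\|_{L^4}|Z|_2\ge\frac{c_0}2|Z|_2^2-c(1+|Z|_1^4).
\]
We conclude by \eqref{E:Z0}, \eqref{E:H1}, and Gronwall's inequality.

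\textbf{Step 3: the problem \eqref{E:Lim} with $\theta=1$.} In this step, let $D=\sym\nabla w$, $A=\skw\nabla w$, $k=\Delta p$, and
\[
\hat X=X\bigl(p;\nabla w,\eta(p;\nabla w,k)\bigr)=(D,N,\mu,s),\qquad\Xi=(\hat X,\nabla w).
\]
Thus $\mu=Dp$, $s=\sqrt{\alpha_1}\,p\cdot\mu$, and $k=\gamma_1N+\gamma_2\mu$. Since $\hat X-X_\G$ is a polynomial in $p$, Step 1 bounds $\Xi$ in $L^2L^2$. Elliptic estimates give
\begin{equation}\label{E:Xi}
|Z|_1\le c(1+\|\Xi\|),\qquad\|\nabla\Xi\|+|Z|_2\le c(\|\nabla\hat X\|+|Z|_1).
\end{equation}
With $\tau=(\alpha_2+\alpha_3)N+(\alpha_5+\alpha_6)\mu$, we have
\[
\sigma=\alpha_4D-\skw(k\otimes p)+\sym(\tau\otimes p)+\sqrt{\alpha_1}\,s\,p\otimes p,\qquad\eta=N+Ap.
\]
Let a prime denote the covariant derivative in a unit direction. Using $D'p=\mu'-Dp'$ and $\sqrt{\alpha_1}\,p\cdot D'p=s'-2\sqrt{\alpha_1}\,p'\cdot\mu$, we find
\begin{align*}
\sigma':(\nabla w)'+\eta'\cdot k'={}&B(\hat X',\hat X')+k'\cdot Ap'-k\cdot A'p'+\tau\cdot D'p'-\tau'\cdot Dp'\\
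&+2\sqrt{\alpha_1}\,p'\cdot(s\mu'-s'\mu-sDp').
\end{align*}
The terms after $B(\hat X',\hat X')$ are bounded by $c(|\nabla p||\Xi||\nabla\Xi|+|\nabla p|^2|\Xi|^2)$, with no factor $|p|$. Moreover,
\[
\|\nabla p\|_{L^4}^2\|\Xi\|_{L^4}^2\le c|Z|_1\|\Xi\|(\|\Xi\|+\|\nabla\Xi\|).
\]
By the coercivity of $B$, \eqref{E:Xi}, and Young's inequality,
\[
I_1\ge c_0|Z|_2^2-c(1+\|\Xi\|^2)(1+|Z|_1^2).
\]
Now \eqref{E:H1} and \eqref{E:Xi} give $\frac d{dt}|Z|_1^2\le c(1+\|\Xi\|^2)(1+|Z|_1^2)$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Uniqueness of weak solutions}

\begin{lemma}\label{L:Uni}
If $\theta=0$, a weak solution to \eqref{E:Lim} is determined by its initial data.
\end{lemma}

\begin{proof}
By \eqref{E:L1} and elliptic regularity, $p\in L^2H^2$. Hence $U\in L^\infty L^2\cap L^2H^1\subset L^4L^4$. The pair $Z=(w,p)$ solves \eqref{E:Sys} and \eqref{E:N} weakly, with $\sigma=\alpha_4\sym\nabla w$ and $\eta=\gamma_1^{-1}\Delta p$. Since
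\[
(\nabla p)^T\Delta p=\dv[(\nabla p)^T\nabla p]-\tfrac12\nabla|\nabla p|^2+p*\nabla p,
\]
we have $\cN_1=\dv(U*U)+\ell(p)*(1,U)$ up to a gradient. Thus $\partial_tp\in L^2L^2$ and $\partial_tw\in L^2(\cH_0\cap H^1)'$. This justifies the usual chain rule for $|Z|_0^2$ (see \cite{ORZ22} for solenoidal fields on a moving surface).

Let $\delta$ denote the difference of quantities belonging to two solutions $Z_1$ and $Z_2$. Since $p_i\in L^\infty H^1$ and $U_i\in L^\infty L^2$,
\[
\|\delta[\ell(p)*(1,U)]\|_{L^{4/3}}+\|\delta\ell(p)\|\le c|\delta Z|_0.
\]
Testing the difference of the equations with $(\delta w,\Lambda\delta p)$, we get
\begin{align*}
\frac d{dt}|\delta Z|_0^2+c_0|\delta Z|_1^2&\le c|\delta Z|_0^2+c\bigl\|(|U_1|+|U_2|)\delta U\bigr\|^2\\
&\le c|\delta Z|_0^2+c\bigl(\|U_1\|_{L^4}^2+\|U_2\|_{L^4}^2\bigr)|\delta Z|_0|\delta Z|_1.
\end{align*}
Young's and Gronwall's inequalities give $\delta Z=0$.
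\end{proof}

\section{Difference estimates in the thin domain}\label{S:Diff}
Let $(u,d)$ be a weak solution to \eqref{E:EL}. Let $(v,p)$ be a smooth solution to \eqref{E:Lim} or to the unit-length problem, with pressure $\pi$. In the latter case, $\lambda\ge1$ and all constants below are independent of $\lambda$. We set
\[
\tilde u=Lv,\qquad Q=\bar p,\qquad w=u-\tilde u,\qquad e=d-Q.
\]
Then $w\in\cH_\eps\cap\cV_\eps$ and $e\in\cV_\eps$ for a.e. $t$.

In the unit-length case, we first modify $S$. With $Q^\perp=\bar\nu\times Q$, let
\[
S_1=(Q^\perp\cdot\partial^aQ)(Q^\perp\otimes Q-Q\otimes Q^\perp).
\]
This matrix is skew and $S_1\bar\nu=0$. Thus \eqref{E:W1} with $\psi=S_1d$ gives $(h(X),S_1d)+(\nabla d,\nabla(S_1d))=0$. Consequently, \eqref{E:W3} remains valid if $S$ is replaced by $S+S_1$, also in the definition of $\cC$. The same is true of \eqref{E:D}, \eqref{E:Grad}, and \eqref{E:Test}. We make this replacement, after which
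\begin{equation}\label{E:DQ}
\cD Q=0,\quad F(Q)=0,\quad f(Q)=0\qquad\text{in the unit-length case}.
\end{equation}

We define the relative energy by
\[
R=\tfrac12\|w\|^2+\tfrac12\|\nabla e\|^2+\av{F(d)-F(Q)-f(Q)\cdot e}.
\]

\begin{lemma}\label{L:Rel}
Let $Y=X(d;\nabla w,(\nabla d)w+\cD e)$. For all $t\in[0,T]$,
\begin{multline}\label{E:Rel}
[R]_0^t+\int_0^t\av{B(X,Y)}\le\int_0^t\Bigl\{-(\partial_t\tilde u+(\nabla\tilde u)u,w)+(\Delta Q-f(Q),\cD e)\\
+\cC(e,e)+\bigl(f(d)-f(Q)-f'(Q)e,\cD Q\bigr)\Bigr\}.
\end{multline}
\end{lemma}

\begin{proof}
The field $\varphi=a-\tilde u$ is smooth with values in $\cH_\eps$. We have $R=E+R_1+R_2+R_3$, where
\begin{gather*}
R_1=(u,\varphi)+\tfrac12\|\tilde u\|^2-\tfrac12\|a\|^2,\qquad R_2=\tfrac12\|\nabla Q\|^2-(\nabla d,\nabla Q),\\
R_3=-\av{F(Q)+f(Q)\cdot e}.
\end{gather*}
By \eqref{E:W2} and the transport formula with velocity $u$,
\[
\frac{dR_1}{dt}=(\partial_ta+(\nabla a)u,u-a)-(\partial_t\tilde u+(\nabla\tilde u)u,w)-\av{B(X,X(d;\nabla\varphi,(\nabla d)\varphi))}.
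\]
Since $(\nabla Q)\bar\nu=0$, we have $(\nabla d,\nabla Q)=-(d,\Delta Q)$. The time derivative of this is $-(\cD d,\Delta Q)-(d,\cD\Delta Q)$. Comparison with \eqref{E:Grad} shows that
\[
-(d,\cD\Delta Q)=(\nabla d,\nabla\cD Q)+\cC(d,Q)+\cC(Q,d)
\]
at each time for smooth $d$, and hence for $d\in H^1$. Using also \eqref{E:W1} with $\psi=\cD Q$, we get
\[
\frac{dR_2}{dt}=(\Delta Q,\cD e)+(h(X)+f(d),\cD Q)+\cC(e,e)-\cC(d,d).
\]
Finally, $f'(Q)SQ=Sf(Q)$ because $S$ is skew. Hence, by \eqref{E:D},
\[
\frac{dR_3}{dt}=-(f(Q)+f'(Q)e,\cD Q)-(f(Q),\cD e).
\]
We integrate these identities and add them to \eqref{E:W3}. By \eqref{E:Test} and $h(X)\cdot\cD Q=B(X,X(d;0,\cD Q))$, the terms containing $X$ combine to $B(X,Y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Rate} and \ref{T:Unit}]
Smooth solutions exist by Lemma \ref{L:Glo}. Let $\bar X$ be the constant extension of $X_\G$. We set $\iota=1$ in the unit-length case and $\iota=0$ otherwise, and
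\[
\rho^2=\eps^2+\|w\|^2+\|e\|_{H^1}^2+\|e\|_{L^4}^4+\iota\bigl(\lambda^{-1}+\av{F(d)}\bigr).
\]

\textbf{Step 1: the dissipation.} By the definition of $Y$,
\[
X-Y=X\bigl(d;\nabla\tilde u,\ \partial_tQ+(\nabla Q)\tilde u+(\nabla e)(\tilde u-a)+Se\bigr).
\]
Since $\nabla\tilde u=\overline{\cG v}+O(\eps)$ and $\partial_tQ+(\nabla Q)\tilde u=\bar{\dot p}+O(\eps)$, it follows that
\[
|X-Y-\bar X|\le c(\eps+|e|+|e|^2+|\nabla e|).
\]
Therefore
\begin{equation}\label{E:S1}
\av{B(X-\bar X,Y)}\ge c_0\|X-\bar X\|^2-c\rho^2.
\end{equation}
Also $\sym\nabla w=X_1-\bar X_1+O(\eps)$, so Lemma \ref{L:Ineq} gives
\begin{equation}\label{E:Korn}
\|w\|_{H^1}\le c(\|X-\bar X\|+\rho).
\end{equation}
Next, $|Y-X(Q;\nabla w,(\nabla Q)w+\cD e)|\le c(|e|+|e|^2)|\nabla w|+|\nabla e||w|$. We apply \eqref{E:B} to $X_\G$ and integrate by parts using $\bar\sigma_\G\bar\nu=0$. This yields
\begin{equation}\label{E:S2}
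\av{B(\bar X,Y)}\ge\bigl(-\dv\bar\sigma_\G+(\nabla Q)^T\bar h_\G,w\bigr)+(\bar h_\G,\cD e)-c\rho\|w\|_{H^1}.
\end{equation}
The terms $((\nabla\tilde u)w,w)$ and $\cC(e,e)$ are bounded by $c\rho^2$. So is the last term of \eqref{E:Rel}, which vanishes in the unit-length case by \eqref{E:DQ}. Since $(\nabla\bar\pi,w)=0$, \eqref{E:Rel}--\eqref{E:S2} give
\begin{equation}\label{E:S3}
[R]_0^t+c_0\int_0^t\|X-\bar X\|^2\le\int_0^t\bigl\{c\rho^2-(\chi,w)-(\zeta,\cD e)\bigr\},
\end{equation}
with the residuals
\[
\chi=\partial_t\tilde u+(\nabla\tilde u)\tilde u+\nabla\bar\pi-\dv\bar\sigma_\G+(\nabla Q)^T\bar h_\G,\qquad\zeta=\bar h_\G-\Delta Q+f(Q).
\]

\textbf{Step 2: the residuals.} On $\G(t)$ we have $\dv\bar\sigma_\G=\dv_\G\sigma_\G$, $\nabla Q=\nG p$, and $\Delta Q=\Delta_\G p$. By Lemma \ref{L:Ext} and the first equation of \eqref{E:Lim}, $\chi$ is bounded and $\bar P\chi=O(\eps)$. Hence, by Lemma \ref{L:Ineq},
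\begin{equation}\label{E:S4}
|(\chi,w)|\le c\eps\|w\|+c\|w\cdot\bar\nu\|\le c\eps\|w\|_{H^1}.
\end{equation}
The field $\zeta$ is smooth and independent of $\eps$. By the director equation and Taylor's formula,
\[
\zeta=\bar\mu_0\bar\nu+\iota\bar\mu_1Q+r\zeta_1
\]
with smooth $\mu_0,\mu_1,\zeta_1$. Since $\cD\bar\nu=0$, $\iota\cD Q=0$, and $\partial^ar=O(\eps^2)$,
\[
\cD\zeta=(\partial^a\bar\mu_0)\bar\nu+\iota(\partial^a\bar\mu_1)Q+O(\eps).
\]
We have $\|e\cdot\bar\nu\|\le c\eps\|\nabla e\|$, and $2Q\cdot e=(|d|^2-1)-|e|^2$ in the unit-length case. Thus
\begin{equation}\label{E:S5}
|(\zeta,e)|+|(\cD\zeta,e)|\le c\eps\|e\|_{H^1}+c\iota\bigl(\lambda^{-1/2}\av{F(d)}^{1/2}+\|e\|^2\bigr).
\end{equation}
By \eqref{E:D}, it follows that
\begin{equation}\label{E:S6}
-\int_0^t(\zeta,\cD e)=-[(\zeta,e)]_0^t+\int_0^t(\cD\zeta,e)\le-[(\zeta,e)]_0^t+c\int_0^t\rho^2.
\end{equation}

\textbf{Step 3: the $L^2$-norm of $e$.} Since $e\in L^\infty H^1$ and $\partial_te\in L^2L^{3/2}$, we have
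\[
\frac12\frac d{dt}\|e\|^2=\bigl(e,\dot d-\partial_tQ-(\nabla Q)u\bigr).
\]
From $\dot d=X_2+\theta(\skw\nabla u)d$ and $\bar{\dot p}=\bar X_2+\theta(\skw\overline{\cG v})Q$, we get
\[
|\dot d-\partial_tQ-(\nabla Q)u|\le c\bigl(|X-\bar X|+(1+|e|)|\nabla w|+|w|+|e|+\eps\bigr).
\]
With \eqref{E:Korn}, this gives
\begin{equation}\label{E:S7}
\frac d{dt}\|e\|^2\le c\rho(\|X-\bar X\|+\rho).
\end{equation}

\textbf{Step 4: conclusion.} For a large constant $c_1$, let
\[
\tilde R=R+(\zeta,e)+c_1(\|e\|^2+\eps^2+\iota\lambda^{-1}).
\]
If $\iota=0$, then $F(d)-F(Q)-f(Q)\cdot e=\frac\lambda4|e|^4+O(|e|^2+|e|^3)$. If $\iota=1$, this expression equals $F(d)$, and $|e|^4\le c(|e|^2+F(d))$ because $\lambda\ge1$. By \eqref{E:S5}, we can therefore fix $c_1$ so that $c_0\rho^2\le\tilde R\le c\rho^2$.

We insert \eqref{E:S4} and \eqref{E:S6} into \eqref{E:S3} and add $c_1$ times the integral of \eqref{E:S7}. By \eqref{E:Korn} and Young's inequality,
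\[
\tilde R(t)+c_0\int_0^t\|X-\bar X\|^2\le\tilde R(0)+c\int_0^t\tilde R.
\]
Gronwall's inequality and \eqref{E:Korn} give
\[
\sup_{[0,T]}\rho^2+\int_0^T\|w\|_{H^1}^2\le c\rho(0)^2.
\]
By Lemmas \ref{L:Ineq} and \ref{L:Ext}, this implies \eqref{E:Rate} and \eqref{E:RateU}.

The data $(Lv_0,\bar p_0)$ are admissible and satisfy $\delta_\eps=O(\eps)$. Weak solutions with these data converge to every smooth solution with data $(v_0,p_0)$ as $\eps\to0$ (and $\lambda\to\infty$ if $\iota=1$). Hence the smooth solution is unique.

\textbf{Step 5: optimality.} Let $\iota=0$ and $\delta_\eps=O(\eps)$. The normal derivative of $u+r\,\overline{m(v)}$ is $(\nabla u-\overline{\cG v})\bar\nu$, and its average is $Mu$. By \eqref{E:Rate} and Lemma \ref{L:Ineq},
\[
\|u-\overline{Mu}+r\,\overline{m(v)}\|_{L^2L^2}\le c\eps^2.
\]
Since $\|u-\overline{Mu}\|\le c\|u-\bar v\|$, we obtain $\mathrm{Err}_\eps\ge c_0\eps\|m(v)\|_{L^2L^2}-c\eps^2$.
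\end{proof}

\section{Comparison with the formal limit}\label{S:NRV}

\begin{proof}[Proof of Theorem \ref{T:NRV}]
Let $(v,p)$ be a smooth solution to \eqref{E:NRV} and $k=P\Delta_\G p-f(p)$. Working with the Cartesian components of $p$, we find
\[
P\dv_\G[(\nG p)^T\nG p]=(\nG p)^Tk+(\nu\cdot\Delta_\G p)Wp+\nG\bigl(\tfrac12|\nG p|^2+F(p)\bigr).
\]
On the unit sphere $W=-P$, and $\Delta_\G(p\cdot\nu)=0$ gives $\nu\cdot\Delta_\G p=-2\dv_\G p$. We multiply the two equations of \eqref{E:NRV} by $v$ and $\gamma_1^{-1}k$, respectively. Since $\partial_tp$ is tangential, the result is
\[
\frac d{dt}\int_\G\Bigl(\frac{|v|^2}2+\frac{|\nG p|^2}2+F(p)\Bigr)=-\int_\G\bigl\{\alpha_4|D_\G|^2+\gamma_1^{-1}|k|^2+2(\dv_\G p)(p\cdot v)\bigr\}.
\]
At $t=0$ we have $D_\G=0$, $\dv_\G p_0=-2y_3$, and $p_0\cdot v_0=sy_3(1-y_3^2)$. Hence the right-hand side equals
\[
4s\int_\G y_3^2(1-y_3^2)-\gamma_1^{-1}\int_\G|k(0)|^2.
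\]
This is positive for large $s$, because $k(0)$ does not depend on $s$. Thus the energy of $(v,p)$ exceeds its initial value for all small $t>0$.

On the other hand, the energy of $(s\,\mathbf e_3\times x,\bar p_0)$ converges to that of $(v_0,p_0)$. By \eqref{E:Sharp} and weak lower semicontinuity, any limit of a family as in the theorem has at most this energy for a.e. $t$.
\end{proof}

\section{The Galerkin method}\label{S:Gal}
We fix $\eps$ and admissible data, and prove the existence statement of Theorem \ref{T:Conv}.

\subsection{Basis functions}
Choose linearly independent smooth fields $\varphi_k\in\cH_\eps(0)$ whose span is $C^1$-dense in the set of smooth elements of $\cH_\eps(0)$. We push them forward as vector fields by the flow of $a$. Since this flow preserves volume, the push-forward is an isomorphism from $\cH_\eps(0)$ onto $\cH_\eps(t)$.

Choose also linearly independent smooth fields $\psi_k$ with dense span in $\cV_\eps(0)$, and extend them in time by solving $\cD\psi_k=0$ along the flow. By \eqref{E:D}, this transport is an isomorphism from $\cV_\eps(0)$ onto $\cV_\eps(t)$.

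\subsection{Approximate solutions}
We seek
\[
u_n=a+\sum_{k\le n}x_k(t)\varphi_k,\qquad d_n=\sum_{k\le n}y_k(t)\psi_k
\]
satisfying \eqref{E:W1} for $\psi=\psi_k$ and \eqref{E:W2} for $\varphi=\varphi_k$, $k\le n$, with $X_n=X(d_n;\nabla u_n,\dot d_n)$. The initial values are chosen to converge to the data in $L^2\times H^1$.

Since $\cD d_n=\sum y_k'\psi_k$, the only term of $h(X_n)$ that contains a time derivative of the unknowns is $\gamma_1\sum y_k'\psi_k$. Thus \eqref{E:W1} determines $y'$, and then \eqref{E:W2} determines $x'$, as smooth functions of $(t,x,y)$. At each time, $u_n-a$ and $\cD d_n$ lie in the spans of the test fields. Hence \eqref{E:W3} holds with equality, by the computation after Definition \ref{D:Weak}. The bounds of Lemma \ref{L:Bound} follow uniformly in $n$, and the approximate solutions exist on $[0,T]$.

\subsection{Characterization of the limit}
We pull back by the flow of $a$ and pass to subsequences. By Lemma \ref{L:Comp} (i), $d_n\to d$ in $C([0,T];L^4)$, with $d\in C_w\cV_\eps$ and $\partial_td\in L^2L^{3/2}$. By \eqref{E:W2}, $(u_n,\varphi_k)$ is bounded in $H^1(0,T)$ for $n\ge k$. Hence $u_n(t)\to u(t)$ weakly for every $t$, with $u-a\in C_w\cH_\eps\cap L^2H^1$. Lemma \ref{L:Comp} (ii) gives $u_n\to u$ in $L^2L^2$.

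Every product in $X_n$ consists of one weakly convergent factor and strongly convergent ones. Therefore $X_n\to X(d;\nabla u,\dot d)=X$ weakly in $L^2L^2$, and \eqref{E:W1} passes to the limit. Testing its approximate version with $d_n$ and its limit with $d$, we get
\[
\int_0^T\|\nabla d_n\|^2=-\int_0^T(h(X_n)+f(d_n),d_n)\to-\int_0^T(h(X)+f(d),d)=\int_0^T\|\nabla d\|^2.
\]
Thus $d_n\to d$ in $L^2H^1$.

Now \eqref{E:W2} passes to the limit for finite combinations of the $\varphi_k$ with coefficients in $C^1([0,T])$. It extends to all test fields by approximating their pull-backs in $C^1([0,T];C^1)$. In \eqref{E:W3}, the terms $E(t)$ and $\int_0^t\av{B(X,X)}$ are weakly lower semicontinuous, and all other terms converge. Hence $(u,d)$ is a weak solution to \eqref{E:EL}, and the proof of Theorem \ref{T:Conv} is complete.

\begin{thebibliography}{99}

\bibitem{BFN14} P.~Bella, E.~Feireisl, and A.~Novotn\'y. Dimension reduction for compressible viscous fluids. \emph{Acta Appl. Math.}, 134, 2014.

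\bibitem{BNS26} G.~A. Benavides, R.~H. Nochetto, and M.~Shakipov. Existence of weak solutions of the surface Beris--Edwards model. arXiv:2607.01638, 2026.

\bibitem{CRW13} C.~Cavaterra, E.~Rocca, and H.~Wu. Global weak solution and blow-up criterion of the general Ericksen--Leslie system for nematic liquid crystal flows. \emph{J. Differential Equations}, 255, 2013.

\bibitem{DW21} F.~De Anna and H.~Wu. Uniqueness of weak solutions for the general Ericksen--Leslie system with Ginzburg--Landau penalization in $\mathbb T^2$. arXiv:2107.02101, 2021.

\bibitem{EL18} E.~Emmrich and R.~Lasarzik. Weak-strong uniqueness for the general Ericksen--Leslie system in three dimensions. \emph{Discrete Contin. Dyn. Syst.}, 38, 2018.

\bibitem{Eri62} J.~L. Ericksen. Hydrostatic theory of liquid crystals. \emph{Arch. Rational Mech. Anal.}, 9:371--378, 1962.

\bibitem{GMS17} D.~Golovaty, J.~A. Montero, and P.~Sternberg. Dimension reduction for the Landau--de Gennes model on curved nematic thin films. \emph{J. Nonlinear Sci.}, 27:1905--1932, 2017.

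\bibitem{Les68} F.~M. Leslie. Some constitutive equations for liquid crystals. \emph{Arch. Rational Mech. Anal.}, 28:265--283, 1968.

\bibitem{LM11} M.~Lewicka and S.~M\"uller. The uniform Korn--Poincar\'e inequality in thin domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28, 2011.

\bibitem{LL95} F.-H. Lin and C.~Liu. Nonparabolic dissipative systems modeling the flow of liquid crystals. \emph{Comm. Pure Appl. Math.}, 48:501--537, 1995.

\bibitem{Miu17} T.-H. Miura. Zero width limit of the heat equation on moving thin domains. \emph{Interfaces Free Bound.}, 19:31--77, 2017.

\bibitem{Miu18} T.-H. Miura. On singular limit equations for incompressible fluids in moving thin domains. \emph{Quart. Appl. Math.}, 76, 2018.

\bibitem{Miu20} T.-H. Miura. Navier--Stokes equations in a curved thin domain, Part III: thin-film limit. \emph{Adv. Differential Equations}, 25:457--626, 2020.

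\bibitem{Miu24} T.-H. Miura. Thin-film limit of the Ginzburg--Landau heat flow in a curved thin domain. arXiv preprint, April 2024.

\bibitem{Miu25} T.-H. Miura. Difference estimate for weak solutions to the Navier--Stokes equations in a thin spherical shell and on the unit sphere. arXiv:2507.06630, 2025.

\bibitem{Miu26} T.-H. Miura. Thin-film limit of the parabolic $p$-Laplace equation in a moving thin domain. arXiv:2601.09386, 2026.

\bibitem{NV16} G.~Napoli and L.~Vergori. Hydrodynamic theory for nematic shells: the interplay among curvature, flow, and alignment. \emph{Phys. Rev. E}, 94, 2016.

\bibitem{NRV19} I.~Nitschke, S.~Reuther, and A.~Voigt. Hydrodynamic interactions in polar liquid crystals on evolving surfaces. \emph{Phys. Rev. Fluids}, 4:044002, 2019. Equation numbers refer to arXiv:1809.00457.

\bibitem{ORZ22} M.~A. Olshanskii, A.~Reusken, and A.~Zhiliakov. Tangential Navier--Stokes equations on evolving surfaces: analysis and simulations. \emph{Math. Models Methods Appl. Sci.}, 32, 2022.

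\bibitem{Shk02} S.~Shkoller. Well-posedness and global attractors for liquid crystals on Riemannian manifolds. \emph{Comm. Partial Differential Equations}, 27, 2002.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl. (4)}, 146:65--96, 1987.

\bibitem{Tay11} M.~E. Taylor. \emph{Partial Differential Equations III. Nonlinear Equations}. Springer, second edition, 2011.

\bibitem{WXL13} H.~Wu, X.~Xu, and C.~Liu. On the general Ericksen--Leslie system: Parodi's relation, well-posedness and stability. \emph{Arch. Ration. Mech. Anal.}, 208, 2013.

\end{thebibliography}

\end{document}
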